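\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{quasiagain}{Theorem~\ref{thm:quasi}}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CP}{\ensuremath{\mathsf{CP}}}
\newcommand{\SP}{\ensuremath{\mathsf{SP}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rt}{\mathrm{root}}

\title{Reading Cutting Planes Proofs off a Branching Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fleming, G\"o\"os, Impagliazzo, Pitassi, Robere, Tan and Wigderson proved that Cutting Planes is polynomially equivalent to Facelike Stabbing Planes. Their simulation is recursive: it refutes a face of the current polytope, and then lifts that refutation to the polytope, one cut at a time, by a lemma of Schrijver.

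We give a shorter proof in which nothing is lifted. The cuts are given by a formula, one for each node of the tree: treat the queries at which the path to the node turns left as the digits of a number in base $M$. Their correctness is checked by following one point down one path. The only outside tool is Farkas' Lemma, and polynomial bit-length is visible from the formula. The same idea gives a direct proof that Cutting Planes quasi-polynomially simulates Stabbing Planes with small coefficients, together with an explicit bound on the coefficients of the cuts.
\end{abstract}

\section{Introduction}

An integer programming solver that reports infeasibility has found a proof that some polytope $P$ contains no integer point, and the length of such proofs limits the speed of the solver. Two proof systems describe the two basic ways of reasoning.
\begin{itemize}
\item \emph{Cutting Planes} (\CP) \cite{Chvatal73,CCT87} shrinks $P$ until it is empty. If an affine function $h$ with integer coefficients is positive on the current polytope, then the \emph{cut} $h\ge 1$ may be added.
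\item \emph{Stabbing Planes} (\SP) \cite{BFI+18} splits $P$ until every piece is empty. A \emph{query} picks an affine function $g$ with integer coefficients and branches into the two sides $g\le 0$ and $g\ge 1$.
\end{itemize}
A cut is a query with one empty side, so \SP{} simulates \CP{} \cite{BFI+18}. In the other direction, Dadush and Tiwari \cite{DT20} converted the short \SP{} refutations of the Tseitin formulas into \CP. Fleming et al.~\cite{FGI+} then identified a subsystem of \SP{} that has exactly the power of \CP. In this subsystem, \emph{Facelike} \SP, every query must have a side that is empty or is a face of the current polytope. From the equivalence they obtained exponential lower bounds for \SP{} with small coefficients, and short \CP{} refutations of linear systems over finite fields.

\subsection{Our Results}

\subsubsection*{A Direct Proof of the Characterization}

We reprove the main theorem of \cite{FGI+}, in the following quantitative form.

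\begin{thm}\label{thm:main}
\CP{} and Facelike \SP{} are polynomially equivalent. Specifically, for every polytope $P\subseteq\R^n$ given by integer inequalities:
\begin{enumerate}
\item[(a)] a Facelike \SP{} refutation with $s$ nodes translates into a \CP{} refutation with $O(ns)$ lines;
\item[(b)] a \CP{} refutation with $t$ lines translates into a Facelike \SP{} refutation with $t$ queries.
\end{enumerate}
Both translations take time polynomial in the bit-length of $P$ and of the given refutation.
\end{thm}

The content is in part (a), and the whole translation fits on one line. Write the query at a node $v$ as $(g_v\le 0,\ g_v\ge 1)$, with the empty side or the face at the left child $v0$ and the other side at the right child $v1$. For a large integer $M$, set
\begin{equation}\label{eq:h}
h_{\rt}=0,\qquad h_{v0}=Mh_v+g_v,\qquad h_{v1}=Mh_v .
\end{equation}
Then \emph{the inequalities $h_v\ge 1$, listed in post-order, are a refutation by cuts.} For example, a tree that queries $g$, and then $g'$ on the left and $g''$ on the right, gives
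\[
Mg+g'\ge 1,\qquad Mg\ge 1,\qquad g\ge 1,\qquad g''\ge 1,\qquad 0\ge 1 .
\]

The reason is that, once the earlier cuts are in place, $h_v(x)$ is an upper bound on the amount by which $x$ violates the inequalities on the path to $v$. At a leaf, every point violates one of them. So $h_v$ is positive there, and this is all that a cut requires.

\subsubsection*{Small Coefficients}

The same invariant gives the second simulation of \cite{FGI+}, with no detour through Facelike \SP. It also bounds the cuts. Logarithms are to base $2$.

\begin{thm}\label{thm:quasi}
Suppose a CNF formula on $n$ variables has an \SP{} refutation with $s$ leaves, in whose queries the variables have coefficients of magnitude at most $c$, where $c\ge1$ is an integer. Then it can be refuted by at most $s(cn)^{\log s}$ cuts, each of which costs $O(n)$ lines of \CP. Every cut has the form $h\ge 1$, where the coefficients of $h$ have magnitude at most $2(cn+1)^{\log s}$.
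\end{thm}

\subsection{Related Work}

\paragraph{Simulation by Lifting.}
The closest proofs are those of Fleming et al.~\cite{FGI+} and of Dadush and Tiwari \cite{DT20}, who treat enumerative branching proofs and build on Cook, Coullard and Tur\'an \cite{CCT87}. They rest on a lifting lemma \cite{Chvatal73,Schrijver80}: for every cut of a face, there is a cut of the whole polytope that removes at least as much of that face. The proof in \cite{FGI+} first identifies \CP{} with an intermediate system, Pathlike \SP. It then extends the lemma from single cuts to entire refutations, and applies this extension at every node to the refutation obtained recursively for the face. A cut is thus rewritten once for each enclosing face, with a multiplier that depends on the cuts before it. This bounds the number of cuts, and bit-length is left to a separate coefficient-reduction theorem from \cite{CCT87}.

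We keep two ideas from these works: the face is handled before the other side, and an inequality is made valid by adding a large multiple of another one. What is new is that a single multiplier can be fixed in advance from the \SP{} proof alone, after which one pointwise inequality verifies all the cuts. The lifting lemma, the intermediate system and the recursive rewriting are no longer needed, and part (a) needs no coefficient reduction. Part (b) is the argument of Beame et al.~\cite{BFI+18}. In Theorem~\ref{thm:quasi}, the idea of repeating the smaller subtree is from \cite{FGI+}.

\paragraph{Lexicographic Cuts and Error Bounds.}
Sums with rapidly decreasing weights are a standard way to express a lexicographic order. They appear in finite cutting plane algorithms that scan integer points along a fixed basis \cite{Neto12,CDDR}, and in the coefficient reduction for branching proofs in \cite{DT20}. Inequality~\eqref{eq:M} below is an error bound in the style of Hoffman \cite{Hoffman52}; we derive it from Farkas' Lemma.

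\section{Preliminaries}

A \emph{form} is a function $f(x)=ax-b$ with $a\in\Z^n$ and $b\in\Z$. We write $\|f\|$ for the largest magnitude of its coefficients, including $b$. A polytope $P$ is presented by finitely many \emph{axioms} $A\ge 0$, where each $A$ is a form. A CNF formula is presented by $0\le x_i\le 1$ and one inequality for each clause, so its polytope lies in $[0,1]^n$.

We use Farkas' Lemma in the following standard version (see \cite[Chapters 7, 10 and 13]{Schrijver86}).

\begin{fact}[Farkas]\label{fact:farkas}
Let $f_1,\dots,f_m$ and $g$ be forms, and let $Q=\{f_1\ge0,\dots,f_m\ge0\}$ be a polytope. There are rationals $\lambda_i\ge0$, at most $n+1$ of them non-zero, such that
\[
\sum_i\lambda_if_i=-1\quad\text{if }Q=\emptyset,\qquad\qquad
\sum_i\lambda_if_i=g-\min_Q g\quad\text{if }Q\neq\emptyset .
\]
In time polynomial in the bit-length of the forms, one can decide which case holds and find the $\lambda_i$.
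\end{fact}

\paragraph{Cutting Planes.}
A \CP{} refutation of $P$ is a list of integer inequalities that ends in $0\ge1$. Each line is an axiom, a non-negative integer combination of two earlier lines, or the result $ax\ge\lceil b/D\rceil$ of \emph{dividing} an earlier line $Dax\ge b$ by a positive integer $D$, where $a\in\Z^n$. As usual, it is easier to work with whole Chv\'atal--Gomory cuts than with single lines.

\begin{defn}
Forms $h_1,\dots,h_t$ are a \emph{cut sequence} for a polytope $Q$ if each $h_i$ is strictly positive at every point of $Q_i:=Q\cap\{h_1\ge1,\dots,h_{i-1}\ge1\}$.
\end{defn}

\begin{lem}[Standard]\label{lem:lines}
A cut sequence $h_1,\dots,h_t$ for $P$ with $h_t=0$ can be turned, in polynomial time, into a \CP{} refutation of $P$ with $O(nt)$ lines.
\end{lem}

\begin{proof}
Suppose that the axioms and the cuts derived so far define $Q_i$. If $Q_i\neq\emptyset$, let $\gamma=\min_{Q_i}h_i>0$. When $\gamma\ge1$, the cut is redundant and we skip it. When $\gamma<1$, clear the denominators in Fact~\ref{fact:farkas} to derive $Dh_i\ge D\gamma$ in $O(n)$ lines, and divide by $D$ to get $h_i\ge1$. Since $h_t=0$, we reach an empty $Q_i$ by step $t$. There Fact~\ref{fact:farkas} gives a line $0\ge D$, which we divide by $D$. Every linear program solved along the way involves only the axioms and the given forms.
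\end{proof}

\paragraph{Stabbing Planes.}
An \SP{} refutation of $P$ is a binary tree. Each internal node has a query $(ax\le b-1,\ ax\ge b)$ with $a\in\Z^n$ and $b\in\Z$, whose two inequalities label the outgoing edges. Let $P_v$ be the set of points of $P$ that satisfy the inequalities on the path from the root to $v$. At each leaf, $P_v$ must be empty, as certified by multipliers from Fact~\ref{fact:farkas}. The refutation is \emph{facelike} if, at every internal node $v$, the polytope of one of the children is empty or is a face of $P_v$, that is, the set of maximizers over $P_v$ of a linear function.

The query at $v$ can be written as $(g_v\le0,\ g_v\ge1)$ in two ways, with $g_v=ax-b+1$ or with $g_v=b-ax$. To \emph{orient} the query is to choose one of them. The side $g_v\le0$ is then the left child $v0$, and the side $g_v\ge1$ is the right child $v1$.

\paragraph{Size.}
Theorem~\ref{thm:main} gives the equivalence both when steps are counted and when bits are counted. In \cite{FGI+}, lines are counted for \CP{} and bits for \SP, with the theorem of \cite{CCT87} used to pass between the two: a \CP{} refutation with $t$ lines can be replaced by one whose bit-length is polynomial in $t$ and the bit-length of $P$. For that mixed convention, apply this theorem before the easy part (b). We do not otherwise use it.

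\section{Translating Trees into Cuts}

Both simulations track the following quantity.

\begin{defn}
In an oriented \SP{} refutation, the \emph{violation} $\delta_v(x)\ge0$ is the largest amount by which $x$ fails an inequality on the path to $v$. That is,
\[
\delta_{\rt}=0,\qquad \delta_{v0}=\max\{\delta_v,\ g_v\},\qquad \delta_{v1}=\max\{\delta_v,\ 1-g_v\}.
\]
\end{defn}

A point $x\in P$ lies in $P_v$ exactly when $\delta_v(x)=0$. In particular, if $v$ is a leaf then $\delta_v>0$ on all of $P$.

\subsection{Equivalence of \CP{} and Facelike \SP}

In this section we prove Theorem~\ref{thm:main}.

\begin{mainagain}[Restated in brief]
\CP{} and Facelike \SP{} are polynomially equivalent.
\end{mainagain}

Fix a Facelike \SP{} refutation of $P$. Turn every node with an empty polytope into a leaf, so that $P_v\ne\emptyset$ at all internal nodes. We first orient the queries and choose $M$.

\begin{lem}\label{lem:M}
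In polynomial time one can orient the queries and find an integer $M\ge1$ such that, for every internal node $v$,
\begin{equation}\label{eq:M}
M\delta_v+g_v\ \ge\ \delta_v\qquad\text{on }P .
\end{equation}
\end{lem}

\begin{proof}
Each query has an orientation with $g_v\ge0$ on $P_v$. Indeed, if one side is empty, put it on the left. Otherwise, put a side that is a face on the left, and take $y\in P_{v1}$. If some $x\in P_v$ had $g_v(x)<0$, then $(1-\varepsilon)x+\varepsilon y$ would lie in $P_{v0}$ for small $\varepsilon>0$. This is impossible, because $P_{v0}$ is a face and does not contain $y$.

Find such an orientation by linear programming. Fact~\ref{fact:farkas}, applied to $g_v$ and $P_v$, gives
\[
g_v=\gamma+\sum_A\lambda_AA+\sum_f\mu_ff\qquad\text{with }\gamma,\lambda_A,\mu_f\ge0,
\]
where $A\ge0$ ranges over the axioms and $f\ge0$ over the inequalities on the path to $v$. On $P$ we have $A\ge0$ and $f\ge-\delta_v$, so $g_v\ge-(\sum_f\mu_f)\,\delta_v$. Let $M$ be the least positive integer that is at least $1+\sum_f\mu_f$ for every $v$.
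\end{proof}

Define the forms $h_v$ by \eqref{eq:h}. Recall that \emph{post-order} lists the left subtree of a node, then its right subtree, and then the node itself.

\begin{lem}\label{lem:key}
The forms $h_v$, listed in post-order, are a cut sequence for $P$.
\end{lem}

\begin{proof}
Fix a node $v$ and a point $x\in P$ with $h_w(x)\ge1$ for all $w$ that precede $v$. All functions below are evaluated at $x$. We must show that $h_v>0$.

If $v$ is internal, then $v1$ precedes $v$, so $Mh_v=h_{v1}\ge1$.

If $v$ is a leaf, then $\delta_v>0$, so it suffices to show that $h_u\ge\delta_u$ for every node $u$ on the path to $v$. At the root both sides are $0$. Suppose that $h_u\ge\delta_u$, and hence $h_u\ge0$.
\begin{itemize}
\item \emph{The path turns left.} Then $h_{u0}=Mh_u+g_u$ is at least $g_u$, and by \eqref{eq:M} it is at least $\delta_u$. So $h_{u0}\ge\delta_{u0}$.
\item \emph{The path turns right.} Then $u0$ precedes $v$, so $Mh_u+g_u\ge1$. Thus $h_{u1}=Mh_u$ is at least $1-g_u$, and it is also at least $\delta_u$. So $h_{u1}\ge\delta_{u1}$.\qedhere
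\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The sequence in Lemma~\ref{lem:key} has at most $s$ terms and ends with $h_{\rt}=0$. A node $v$ at depth $d$ has $\|h_v\|\le dM^d\max_u\|g_u\|$, so the sequence has polynomial bit-length and is computed in polynomial time. Now apply Lemma~\ref{lem:lines}.

(b) Let the lines be $f_1\ge0,\dots,f_t\ge0$. Make the queries $(f_i\le-1,\ f_i\ge0)$ in order, always continuing on the side $f_i\ge0$. The axioms and the earlier lines imply $f_i>-1$ over the reals, since division rounds by less than $1$. So the side $f_i\le-1$ is empty and the query is facelike. The last line is $0\ge1$, so the final polytope is empty too. Fact~\ref{fact:farkas} supplies the certificates at the leaves.
\end{proof}

\subsection{Simulating \SP{} with Small Coefficients}

This section is not needed for Theorem~\ref{thm:main}. For a general query, \eqref{eq:M} may fail. We compensate by visiting the left subtree several times, gaining one unit on each visit.

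\begin{quasiagain}[Restated in brief]
An \SP{} refutation of a CNF formula with $s$ leaves and coefficients at most $c$ yields a cut sequence that ends in $0$, has length at most $s(cn)^{\log s}$, and has coefficients at most $2(cn+1)^{\log s}$.
\end{quasiagain}

\begin{proof}
Let $P\subseteq[0,1]^n$ be the polytope of the formula, and let $R=cn$. If one side of a query contains all of $[0,1]^n$, delete the query and keep only the subtree on that side. Let $s_v$ be the number of leaves in the subtree at $v$, and orient the remaining queries so that $s_{v0}\le s_v/2$. The minimum and maximum of $g_v$ on the cube are integers that differ by at most $R$. After the deletions, the minimum is at most $0$ and the maximum is at least $1$. Hence $1-R\le g_v\le R$ on the cube.

The theorem is the case $v=\rt$, $Q=P$, $h=0$ of the following claim, together with Lemma~\ref{lem:lines}.

\begin{claim}
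Let $Q\subseteq P$ be a polytope, and let $h$ be a form with $Rh\ge\delta_v$ on $Q$. Then $Q$ has a cut sequence that ends in $h$, has length at most $s_vR^{\log s_v}$, and consists of forms $k$ with $\|k\|+2\le(\|h\|+2)(R+1)^{\log s_v}$.
\end{claim}

We use induction on $s_v$. At a leaf, $h>0$ on $Q$, so $h$ alone is such a sequence. At an internal node, put
\[
k_j=jh+g_v+R-j\qquad(j=0,1,\dots,R).
\]
We have $k_0\ge1$ on $Q$, and we derive $k_1\ge1,\dots,k_R\ge1$ in turn. Suppose that $k_{j-1}\ge1$ on the current polytope. On that polytope,
\[
k_j=(k_{j-1}-1)+h\ \ge\ h\ \ge\ 0\qquad\text{and}\qquad k_j\ge g_v .
\]
So $Rk_j\ge\max\{\delta_v,g_v\}=\delta_{v0}$, and the claim for $v0$ extends our sequence by cuts ending in $k_j$. After the last round we have $k_R=Rh+g_v\ge1$. So $Rh\ge\max\{\delta_v,1-g_v\}=\delta_{v1}$, and the claim for $v1$ extends the sequence by cuts ending in $h$.

Since $\log s_{v0}\le\log s_v-1$, the total length is at most
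\[
R\cdot s_{v0}R^{\log s_{v0}}+s_{v1}R^{\log s_{v1}}\ \le\ s_vR^{\log s_v}.
\]
The bound on the coefficients follows from the same inequality and from $\|k_j\|+2\le R\|h\|+2R+2\le(\|h\|+2)(R+1)$.
\end{proof}

\section{Conclusion}

We close with two questions. Fleming et al.~\cite{FGI+} ask whether the growth of coefficients in their simulation of small-coefficient \SP{} can be avoided. Theorem~\ref{thm:quasi} gives a partial answer: when $s$ and $c$ are quasi-polynomial in $n$, so are the coefficients of all the cuts. It does not bound the multipliers that Lemma~\ref{lem:lines} uses between consecutive cuts. Can these always be kept small as well?

Second, the proof of Lemma~\ref{lem:key} uses the facelike condition only through \eqref{eq:M}. Without that inequality we pay for $cn$ visits to one subtree. Can the number of visits be made polynomial in $n\log c$? Since the coefficients of \SP{} refutations of CNF formulas can be taken to have polynomially many bits \cite{DT20}, this would give a quasi-polynomial simulation of all of \SP{} by \CP.

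\end{document}
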